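\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathsf{B}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Rectification of $A_{\infty}$-Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field, the homology of a DG bialgebra inherits an $A_\infty$-bialgebra structure. We prove the converse. Every $A_\infty$-bialgebra with homology $H$ is quasi-isomorphic to a DG bialgebra, unique up to quasi-isomorphism of DG bialgebras, provided that $H$ is a connected Hopf algebra with $\dim H_1<\infty$, or that $H$ is tame as a graded vector space (for example, finite dimensional or non-positively graded). Counterexamples show that both conditions are sharp.
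\end{abstract}

\maketitle

\section{Introduction}

The $A_\infty$-algebras of J. Stasheff \cite{Stasheff} owe much of their usefulness to three facts. Over a field, the homology of a DGA inherits an $A_\infty$-algebra structure \cite{Kad1}; every minimal $A_\infty$-algebra arises in this way; and the inherited structure determines the DGA up to quasi-isomorphism. S. Saneblidze and R. Umble \cite{SU1} introduced $A_\infty$-bialgebras, with operations $\omega^{j,i}:H^{\otimes i}\to H^{\otimes j}$ of degree $i+j-3$, and their main theorem is the analogue of the first fact. That theorem has since been extended to free resolutions of the homology over any commutative ring, with uniqueness of the transferred structure \cite{SU2}, \cite{SU3}, and to algebras over cofibrant PROPs \cite{Fresse}.

This paper proves the analogues of the second and third facts over any field. The main result (Theorem \ref{main}) is that transfer to homology is a \emph{bijection} from quasi-isomorphism classes of DG bialgebras to quasi-isomorphism classes of minimal $A_\infty$-bialgebras, as long as the homology $H$ satisfies one of two conditions. The first is that $H$ is a connected Hopf algebra with $\dim H_1<\infty$; this covers the loop space homology of every simply connected space of finite type. The second is that $H$ is \emph{tame}, a condition on the graded vector space alone, which holds for example when $H$ is finite dimensional or non-positively graded. One would like to dispense with all hypotheses, but that is impossible (Theorem \ref{sharp}). Rectification fails for a connected Hopf algebra with $\dim H_1=\infty$, and it fails on every graded vector space that is not tame once a single basis element has been added.

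The closest earlier work starts from objects that are already strictly coassociative. The cobar construction of a DG bialgebra is a brace algebra \cite{Kad2}, the bar construction of a brace algebra is a DG bialgebra \cite{GV}, and J. Young \cite{Young} studied the resulting duality. G. Ginot and S. Yalin \cite{GY} embed homotopy associative algebras in conilpotent DG coalgebras, under connectivity hypotheses, into $E_2$-algebras. For coalgebras alone, D. Petersen, V. Roca i Lucio and S. Yalin \cite{PRY1}, \cite{PRY2} point out that rectification follows from Koszul duality in sufficiently connective cases, and that strict DG coalgebras do not model the homotopy theory of $A_\infty$-coalgebras in general. We know of no earlier rectification theorem in which associativity, coassociativity and the Hopf relation all hold only up to homotopy.

We follow M. Markl \cite{Markl} in regarding an $A_\infty$-bialgebra as an algebra over a free resolution of the bialgebra PROP. The results hold for every such resolution; we neither use nor re-examine the closed formulas for the structure relations in \cite{SU1}, \cite{SU2}. We first replace an $A_\infty$-bialgebra by a lax monoidal functor in the manner of Segal and Leinster \cite{Segal}, \cite{Leinster}, on which the bialgebra PROP acts strictly. The extended bar construction \cite{AJ} of its complete cobar construction is then a DG bialgebra, whose homology we compute in general. The paper is organized as follows: Section 2 treats lax algebras, Section 3 constructs the rectification functor, Section 4 computes its homology, and Section 5 contains the main theorem and the counterexamples.

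\section{Lax Algebras Over a PROP}

Let $k$ be a field. Complexes are $\mathbb Z$-graded with differentials of degree $-1$, products are formed degreewise, the Koszul sign rule applies, and $D$ denotes the differential of a Hom complex. As in \cite{SU1} and \cite{Markl}, algebras, coalgebras and bialgebras need not have units or counits. We write $\mathsf P(n,m)$ for the operations of a PROP $\mathsf P$ with $m\geq1$ inputs and $n\geq 1$ outputs, and $\B$ for the PROP of bialgebras, generated by $\mu$ and $\Delta$.

\begin{definition}
A \underline{model} of $\B$ is a quasi-isomorphism of DG PROPs $(\Q,\partial)\to\B$, where $\Q$ is free on a set of generators of non-negative degree on which no symmetries are imposed. An \underline{$A_\infty$-bialgebra} is a $\Q$-algebra; it is \underline{minimal} if its differential is zero. Two $A_\infty$-bialgebras are \underline{quasi-isomorphic} if they are joined by a chain of operation-preserving maps that induce isomorphisms on homology.
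\end{definition}

Models exist over every field, since one can adjoin generators to kill homology. In characteristic zero, Markl's minimal model \cite{Markl} has exactly one generator for each operation $\omega^{j,i}$ with $i+j\geq3$. Fix a model $\Q$. Every DG bialgebra is an $A_\infty$-bialgebra, and the homology of an $A_\infty$-bialgebra is a graded bialgebra.

The PROP $\Q$ has a basis of directed graphs in which the inputs and outputs of each vertex are ordered. Every vertex is joined to an output, so no non-trivial automorphism fixes the outputs. Hence $\Q(n,m)$ is a free $k[\Sigma_m]$-module. The same is true of $\B(n,m)$. Indeed, its relations are binomial, so the equivalence classes of graphs form a basis. Evaluated on $m$ grouplike generators of a free algebra, such a class gives $n$ words in which all $m$ letters occur, so its stabilizer is trivial. Therefore
\begin{equation}\label{equivariant}
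\Q(n,m)\to\B(n,m)\ \text{ is a $\Sigma_m$-equivariant chain homotopy equivalence.}
\end{equation}

\begin{definition}
A \underline{lax $\mathsf P$-algebra} is a lax symmetric monoidal DG functor from $\mathsf P$ to complexes. Thus it consists of complexes $X_n$, $n\geq1$, actions $\mathsf P(n,m)\otimes X_m\to X_n$, and associative products $\nu:X_m\otimes X_n\to X_{m+n}$, which are commutative up to the block transposition and compatible with tensor products of operations. It is \underline{Segal} if the products are quasi-isomorphisms.
\end{definition}

A $\mathsf P$-algebra $A$ gives the Segal algebra $A^{\otimes\bullet}=\{A^{\otimes n}\}$. The Segal property is invariant under quasi-isomorphism, and $H(X_1)$ is a graded bialgebra whenever $X$ is a Segal algebra over $\Q$ or $\B$.

\subsection{Change of PROP}

\begin{proposition}\label{base}
There is a functor $X\mapsto X^{\natural}$ from lax $\Q$-algebras to lax $\B$-algebras such that $X$ and $X^\natural$ are joined by natural quasi-isomorphisms of lax $\Q$-algebras. If $X$ is a lax $\B$-algebra, there is a natural quasi-isomorphism $X^\natural\to X$ of lax $\B$-algebras.
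\end{proposition}

\begin{proof}
Set $(\mathsf P\otimes_\Sigma X)_n=\bigoplus_m\mathsf P(n,m)\otimes_{\Sigma_m}X_m$. This is a lax $\mathsf P$-algebra with product $(p\otimes x)(p'\otimes x')=\pm(p\otimes p')\otimes\nu(x\otimes x')$. For $\mathsf P=\Q$ or $\B$, let $\beta(\mathsf P,X)$ be the total complex of the two-sided bar construction
\[
[r]\mapsto \mathsf P\otimes_\Sigma\underbrace{\Q\otimes_\Sigma\cdots\otimes_\Sigma \Q}_{r}\otimes_\Sigma X .
\]
The shuffle map is associative and commutative, so $\beta(\mathsf P,X)$ is a lax $\mathsf P$-algebra. Let $X^\natural=\beta(\B,X)$. The augmentation $\beta(\Q,X)\to X$ is a quasi-isomorphism by the extra degeneracy, and $\beta(\Q,X)\to X^\natural$ is one by (\ref{equivariant}). When $X$ is a lax $\B$-algebra, the former factors through the latter.
\end{proof}

\subsection{Cell algebras and transfer}

A \emph{cell algebra} is a lax algebra $L$ that, apart from its differential, is freely generated by a well-ordered family of complexes $E_\lambda$, each placed in a single $L_j$. On $E_\lambda$, the differential of $L$ must agree with that of $E_\lambda$ modulo the subalgebra generated by the earlier complexes. By induction on $\lambda$, maps from a cell algebra lift along surjective quasi-isomorphisms.

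Elements of $L$ are sums of graphs whose vertices are either generators of the PROP or \emph{sources}, which have no inputs and are labeled by elements of the $E_\lambda$. Again there are no automorphisms. When new sources or operations are adjoined, we call the \emph{upper part} of a graph the graph $U$ formed by the outputs, the new vertices, and all vertices reached from new ones by directed paths. The remainder is an element of the old $L_N$, where $N$ is the number of edges entering $U$ and $L_0=k$.

\begin{lemma}\label{plus}
Let $f:L\to Y$ be a map of lax $\Q$-algebras with $L$ a cell algebra. There is a cell algebra $L^+\supset L$ such that the inclusion is a quasi-isomorphism with a retraction, and $f$ extends to a surjection $L^+\to Y$.
\end{lemma}

\begin{proof}
For each $j$, freely adjoin a contractible complex $E_j$ that surjects onto $Y_j$. The retraction sends $E_j$ to zero. Filter $L^+$ by the total degree of the $\Q$-vertices in the upper part. The associated graded complex is the sum over all $U$ of $L_N$ tensored with one $E_j$ for each source of $U$. These summands are contractible, except for those in which $U$ has no vertices, and the latter form $L$.
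\end{proof}

\begin{proposition}\label{transfer}
Let $Z$ be a Segal $\Q$-algebra, let $V\to Z_1$ be a quasi-isomorphism of complexes, and let $g:V^{\otimes\bullet}\to Z$ be its multiplicative extension. Let $p:Z\to Y$ be a map of lax $\Q$-algebras such that $pg$ is surjective (for example, $Y=0$). Then $V$ has a $\Q$-algebra structure for which $pg$ is a map of lax $\Q$-algebras, and there is a cell algebra $L$ with quasi-isomorphisms
\[
V^{\otimes\bullet}\overset{\varepsilon}{\longleftarrow}L\overset{f}{\longrightarrow}Z .
\]
\end{proposition}

\begin{proof}
Well-order the generators of $\Q$ compatibly with degree. Let $\xi$ be a generator with $i$ inputs and $j$ outputs, and let $\Q'$ be the DG subPROP on the earlier generators, so that $\partial\xi\in\Q'$. Assume that the structure on $V$ and the data $L',\varepsilon,f$ have been constructed over $\Q'$. Assume also that $V\subset L'_1$, that the product $\iota:V^{\otimes\bullet}\to L'$ is a quasi-isomorphism, and that
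\[
\varepsilon\iota=1,\qquad f\iota=g,\qquad pf=pg\varepsilon .
\]
The induction begins with $L'=V^{\otimes\bullet}$, and we take unions at limit ordinals.

Both $L'_j$ and $Z_j$ surject onto $Y_j$, so $f$ induces a quasi-isomorphism of the kernels $K_L\to K_Z$. Choose $c_0:V^{\otimes i}\to L'_j$ with $pfc_0=\xi pg$. Then $(\partial\xi)\iota-Dc_0$ is a cycle of $\Hom(V^{\otimes i},K_L)$. Its image is the boundary of $\xi g-fc_0\in\Hom(V^{\otimes i},K_Z)$. Hence we can alter $c_0$ by a map into $K_L$ to obtain $c$, and find $h:V^{\otimes i}\to K_Z$, such that
\[
Dc=(\partial\xi)\iota,\qquad Dh=\xi g-fc,\qquad pfc=\xi pg .
\]
Let $\xi$ act on $V$ by $\varepsilon c$. This respects differentials, and $pg$ commutes with $\xi$. Form $L''$ from $L'$ by freely adjoining the operation $\xi$ and a shifted copy of $V^{\otimes i}$, included by a map $\sigma:V^{\otimes i}\to L''_j$ with $D\sigma=\xi\iota-c$. Set $\varepsilon\sigma=0$ and $f\sigma=h$. The three identities persist.

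It remains to show that $L'\to L''$ is a quasi-isomorphism. View a new source as a marked $\xi$-vertex whose inputs are labeled by $V$. Filter $L''$ by the number of new vertices plus the total degree of the vertices in the upper part, counting a marked vertex as $\xi$. In the associated graded complex there survive only the differentials of $V$ and $L'$ and the term $\sigma\mapsto\xi\iota$, which removes a mark. So this complex splits according to the unmarked upper part $U$. The summand for $U$ is the total complex of a cube, with one direction for each $\xi$-vertex of $U$ all of whose inputs enter from outside $U$. The edges of the cube are induced by the products $V^{\otimes i}\otimes L'_N\to L'_{i+N}$, which are quasi-isomorphisms. If $U$ has a vertex, then it has a lowest one, so the cube has positive dimension and the summand is acyclic. The remaining summands form $L'$.
\end{proof}

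\begin{proposition}\label{span}
Let $A$ and $A'$ be $A_\infty$-bialgebras such that $A^{\otimes\bullet}$ and $A'^{\otimes\bullet}$ are joined by a chain of quasi-isomorphisms of lax $\Q$-algebras. Then every cell algebra $L$ with a quasi-isomorphism to $A^{\otimes\bullet}$ has one to $A'^{\otimes\bullet}$, and there are quasi-isomorphisms of $A_\infty$-bialgebras $A\leftarrow V\to A'$.
\end{proposition}

\begin{proof}
Suppose that $L$ maps by a quasi-isomorphism to a term $Y$ of the chain, and that the next arrow is $Y\leftarrow Y'$. By Proposition \ref{transfer} there is a quasi-isomorphism $L'\to Y'$ from a cell algebra. Lift $L\to Y$ along the surjective quasi-isomorphism $L'^+\to Y$ of Lemma \ref{plus}, and compose with $L'^+\to L'\to Y'$. Forward arrows are simply composed, so the first claim follows.

Such an $L$ exists by Proposition \ref{transfer}. Lemma \ref{plus} now gives a surjection $p:Z=L^+\to A^{\otimes\bullet}\times A'^{\otimes\bullet}$ whose two components are quasi-isomorphisms. Let $V=Z_1$. Since $V\to A\oplus A'$ is onto, so is $V^{\otimes n}\to A^{\otimes n}\oplus A'^{\otimes n}$. Apply Proposition \ref{transfer} once more.
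\end{proof}

\begin{remark}\label{morphism}
Taking $Z=A^{\otimes\bullet}$ and $V=H(A)$ recovers the known transfer theorem: $A$ is quasi-isomorphic to a minimal $A_\infty$-bialgebra $H$. For Markl's model, a map from the cell algebra $L$ of Proposition \ref{transfer} to $A^{\otimes\bullet}$ is a family of maps $H^{\otimes i}\to A^{\otimes j}$ of degree $i+j-2$, subject to structure relations. This is the form of the morphisms $H\Longrightarrow A$ in \cite{SU1}. By Proposition \ref{span}, two $A_\infty$-bialgebras are quasi-isomorphic if and only if they are related by such a morphism whose linear term is a quasi-isomorphism.
\end{remark}

\section{The rectification functor}

\subsection{The extended bar construction}

A \emph{twisting cochain} from a DG coalgebra $C$ to a DGA $S$ is an element $x$ of degree $-1$ in the convolution algebra $\Hom(C,S)$ with $Dx+x^2=0$. On the category of all DG coalgebras, conilpotent or not, twisting cochains are represented by the \emph{extended bar construction} $\Br S$, which is the cofree coalgebra on $sS$ with the bar differential \cite{AJ}. Let $\tau:\Br S\to S$ be the universal twisting cochain.

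We use the classical description of cofree coalgebras \cite{BL}, \cite{BR}. The space $\Br_+S=k\oplus\Br S$ consists of the \emph{recognizable} series in $\prod_{r\geq0}(sS)^{\otimes r}$. These are spanned by the matrix coefficients of $\sum_r a^r$, where $M$ is a finite dimensional graded vector space and $a:M\to sS\otimes M$ has degree zero. The coproduct is deconcatenation. Recognizable series are closed under concatenation, and appending a letter gives an isomorphism
\begin{equation}\label{append}
\Br_+S\otimes sS\approx\Br S .
\end{equation}

A DGA is \emph{complete} if it has a multiplicative filtration $S=F^1\supset F^2\supset\cdots$ by subcomplexes with $S=\varprojlim S/F^n$. A \emph{filtered quasi-isomorphism} is a filtered map that induces a quasi-isomorphism on $\gr$. We often use the fact that a complete filtered complex has no homology in any degree in which its associated graded complex has none.

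Twisting cochains $x,y:C\to S$ are \emph{gauge equivalent} if $x-y=Dh+yh-hx$ for some $h$ of degree zero. For complete $S$, this says that they lie in the same orbit of the group $1+\Hom(C,S)_0$. The triple $(x,y,h)$ is a twisting cochain on the tensor product of $C$ with the cellular chains of an interval, so $x$ and $y$ classify chain homotopic maps $C\to\Br S$. The next lemma is a form of the Goldman--Millson theorem \cite{GM}.

\begin{lemma}\label{gauge}
A filtered quasi-isomorphism $u:S'\to S$ of complete DGAs induces a bijection on gauge classes of twisting cochains from any $C$, and a quasi-isomorphism $\Br S'\to\Br S$.
\end{lemma}

\begin{proof}
If $x,y$ are twisting cochains, then $x-y$ is a cycle for the differential $h\mapsto Dh+yh-(-1)^{|h|}hx$, and they are equivalent exactly when it bounds. By completeness, $u$ is a quasi-isomorphism for these differentials. This proves injectivity.

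Now let $x:C\to S$ be a twisting cochain. Suppose that $x':C\to S'$ is such that $\kappa=Dx'+x'^2$ and $ux'-x$ take values in $F^n$; for $n=1$ take $x'=0$. Modulo $F^{n+1}$ we have $D\kappa\equiv0$ and $D(ux'-x)\equiv u\kappa$. So there are $y'$ and $h$ with values in $F^n$ such that $Dy'\equiv\kappa$ and $u(x'-y')\equiv x-Dh$. Replacing $x'$ by $x'-y'$, and $x$ by its transform under $1+h$, increases $n$. The process converges and proves surjectivity. The cases $C=\Br S$ and $C=\Br S'$ now give a chain homotopy inverse of $\Br u$.
\end{proof}

\subsection{A cofree resolution of the universal bialgebra}

Let $\bb$ be the generating object of $\B$. Let $\mathcal P$ be the category of formal products $\prod_\alpha s^{d_\alpha}\bb^{\otimes n_\alpha}$ equipped with a differential. A map is a matrix with entries in $\B$ in which each factor of the target depends on finitely many factors of the source, and tensor products distribute over products. A lax $\B$-algebra $X$ extends to a lax symmetric monoidal functor from $\mathcal P$ to complexes by
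\[
X\Big(\prod\nolimits_\alpha s^{d_\alpha}\bb^{\otimes n_\alpha}\Big)=\prod\nolimits_\alpha s^{d_\alpha}X_{n_\alpha}.
\]
In $\mathcal P$, form the cobar construction $\Omega\bb=\prod_{n\geq1}(s^{-1}\bb)^{\otimes n}$ and its bar construction
\[
T=\prod_{r\geq1}(s\Omega\bb)^{\otimes r}.
\]
Since tensor products distribute over products, $T$ is cofree. Thus for a DG coalgebra $C$ in $\mathcal P$, coalgebra maps $C\to T$ correspond to twisting cochains $C\to\Omega\bb$, that is, to $A_\infty$-coalgebra morphisms $f=\{f_n:C\to\bb^{\otimes n}\}$. Let $\eta:\bb\to T$ correspond to the identity, and let $pr:T\to\bb$ be the projection, so that $pr\circ\eta=1$.

The product in the next proposition is a universal version of the one obtained from braces in \cite{GV}, \cite{Kad2}, \cite{Young}.

\begin{proposition}\label{T}
The coalgebra $T$ is a DG bialgebra in $\mathcal P$, and $\eta$ and $pr$ are multiplicative. For every lax $\B$-algebra $X$, the map $\eta$ induces a quasi-isomorphism of lax $\B$-algebras $X\to X(T^{\otimes\bullet})$.
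\end{proposition}

\begin{proof}
Given an $A_\infty$-morphism $f$ and a DG coalgebra $E$, define the $A_\infty$-morphism $f\otimes1_E$ to have components $f_n\otimes\Delta_E^{(n)}$ followed by the permutation that interleaves the factors. Define $1_E\otimes f$ similarly. By coassociativity, these constructions preserve composition and are compatible with associativity of $\otimes$. Moreover, for a strict coalgebra map $v$ we have $(1\otimes v)(f\otimes1)=(f\otimes1)(1\otimes v)$, and likewise with the factors reversed.

For $A_\infty$-morphisms $f$ and $g$ with target $\bb$, set
\[
f*g=\mu\,(1\otimes g)(f\otimes1).
\]
This is natural for strict maps of the domains. Since $\mu$ is a strict coalgebra map,
\begin{align*}
(f*g)*h&=\mu(\mu\otimes1)(1\otimes1\otimes h)(1\otimes g\otimes1)(f\otimes1\otimes1),\\
f*(g*h)&=\mu(1\otimes\mu)(1\otimes1\otimes h)(1\otimes g\otimes1)(f\otimes1\otimes1),
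\end{align*}
and these are equal. By Yoneda's lemma, $*$ is induced by an associative coalgebra map $\mu_T:T\otimes T\to T$. The identities $1*1=\mu$ and $(f*g)_1=\mu(f_1\otimes g_1)$ show that $\eta$ and $pr$ are multiplicative.

The complex $X(T^{\otimes n})$ is complete for the filtration by the number $w$ of factors $\bb$. The cobar differential raises $w$. The bar differential on the weight $w$ part of $T$ merges adjacent parts of ordered partitions of the integer $w$, and that complex is contractible for $w\geq2$. So the associated graded complex of $X(T^{\otimes n})$ is acyclic in weights $w>n$. Hence $pr$ induces a quasi-isomorphism $X(T^{\otimes n})\to X_n$, and so does its section $\eta$.
\end{proof}

\subsection{The functor $R$}

For a lax $\B$-algebra $X$, let
\[
\Omega X=X(\Omega\bb)=\prod_{n\geq1}s^{-n}X_n\qquad\text{and}\qquad R(X)=\Br\Omega X .
\]
The DGA $\Omega X$ is complete for the filtration by $n$. Let $\pi:R(X)\to X_1$ be the chain map given by $\tau$ modulo $F^2$.

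\begin{proposition}\label{R}
The construction $R$ is a functor from lax $\B$-algebras to DG bialgebras that preserves quasi-isomorphisms. The map $\pi$ is natural and multiplicative for the product $\mu\nu$ on $X_1$. Furthermore:
\begin{enumerate}
\item[(i)] If $X$ is Segal and $\pi$ is a quasi-isomorphism, there are quasi-isomorphisms of lax $\B$-algebras $X\to X(T^{\otimes\bullet})\leftarrow R(X)^{\otimes\bullet}$.
\item[(ii)] For a DG bialgebra $B$, there is a bialgebra map $j:B\to R(B^{\otimes\bullet})$ with $\pi j=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be an ordinary DG coalgebra and $E$ a DG coalgebra in $\mathcal P$. Call a chain map $\varphi:C\to X(E)$ \emph{comultiplicative} if $X(\Delta_E)\varphi=\nu(\varphi\otimes\varphi)\Delta_C$. For $E=T$, this condition forces the $r^{th}$ component of $\varphi$ to be $\nu\varphi_1^{\otimes r}\Delta_C^{(r)}$. Such a $\varphi$ is a chain map exactly when $s^{-1}\varphi_1:C\to\Omega X$ is a twisting cochain. So there is a universal comultiplicative map $\varphi:R(X)\to X(T)$, and $\pi=X(pr)\varphi$.

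Because $\nu$ is symmetric, products of comultiplicative maps are comultiplicative. Hence there is a unique coalgebra map $\mu_R:R(X)\otimes R(X)\to R(X)$ with
\[
\varphi\mu_R=X(\mu_T)\,\nu\,(\varphi\otimes\varphi).
\]
Uniqueness shows that $\mu_R$ is associative and natural in $X$. The map $\pi$ is multiplicative because $pr$ is, and $R$ preserves quasi-isomorphisms by Lemma \ref{gauge}.

The maps $\nu\varphi^{\otimes n}:R(X)^{\otimes n}\to X(T^{\otimes n})$ commute with products, permutations, $\mu$ and $\Delta$, so they form a map of lax $\B$-algebras. Their composites with the quasi-isomorphisms $X(T^{\otimes n})\to X_n$ are $\nu\pi^{\otimes n}$, which proves (i). If $X=B^{\otimes\bullet}$, then $X(\eta):B\to X(T)$ is comultiplicative, so it equals $\varphi j$ for a unique coalgebra map $j$. Since $\eta$ is multiplicative, so is $j$, again by uniqueness. This proves (ii).
\end{proof}

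\section{The homology of the rectification}

Throughout this section $X$ is a Segal $\B$-algebra, $H=H(X_1)$ and $W=s^{-1}H$. Let
\[
S=\prod_{n\geq1}W^{\otimes n},\qquad S_+=k\oplus S,
\]
filtered by word length. Let $S^2$ be the span of the products of two elements of $S$. Since only finite sums are allowed, $S^2$ may be smaller than $F^2S$. This difference will turn out to measure the failure of $\pi$ to be a quasi-isomorphism.

\subsection{The general formula}

We begin with a standard perturbation argument (cf. \cite{Gugenheim}).

\begin{lemma}\label{minimal}
There is a differential $d$ on $S$ with $dW\subset F^2S$, whose quadratic part is the cobar differential of $H$, and a filtered quasi-isomorphism of DGAs $u:S\to\Omega X$ that induces the identity on $W=H(\gr^1)$.
\end{lemma}

\begin{proof}
All derivations and algebra maps below are continuous. Begin with $d=0$ and an algebra map $u$ that selects cycles of $s^{-1}X_1$. The Segal condition says that $\gr u$ is a quasi-isomorphism. Suppose that $e=du-ud$ sends $W$ into $F^n$, where $n\geq2$. Since $e(dW)\subset F^{n+1}$, we have $ud^2\equiv-de$ on $W$ modulo $F^{n+1}$. As $\gr u$ is injective on homology, $d^2W\subset F^{n+1}$, and so $e$ sends $W$ to cycles of $\gr^n$. Write $e\equiv ud_n+du_n$ with $d_n:W\to W^{\otimes n}$ and $u_n:W\to F^n$. Replacing $d$ by $d+d_n$ and $u$ by $u-u_n$ on generators increases $n$. In the limit $e=0$ and $d^2=0$. The first step identifies $d_2$ with the cobar differential.
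\end{proof}

The following is a graded version of Cohn's theorem that power series rings are semifirs \cite{Cohn}.

\begin{lemma}\label{fir}
A left ideal of $S_+$ generated by finitely many homogeneous elements is free on finitely many homogeneous elements.
\end{lemma}

\begin{proof}
The \emph{initial term} of a non-zero series is its component of least length. Let $b_1$ be a non-zero generator whose initial term is shortest. Suppose $b_1,\dots,b_l$ have been chosen. Subtract left multiples of these from each remaining generator for as long as its initial term lies in the left ideal of the tensor algebra generated by their initial terms. If this reaches zero or never stops, that generator lies in $\sum S_+b_i$ by completeness and is discarded. Among the generators that remain, choose $b_{l+1}$ with shortest initial term.

We obtain generators whose initial terms $x_1,\dots,x_q$ have non-decreasing lengths, and none of the $x_l$ lies in the left ideal generated by the earlier ones. Suppose that $\sum_{i\leq l}c_ix_i=0$ is a relation, homogeneous in length, with $c_l\neq0$ of length $m$. Each non-zero $c_i$ has length at least $m$. Apply to the first $m$ letters a linear functional that takes the value $1$ on $c_l$. This expresses $x_l$ in terms of the earlier $x_i$, a contradiction. So the $x_i$ are left independent, and therefore so are the $b_i$.
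\end{proof}

Adjoining the differentials of the generators, we see that
\begin{equation}\label{union}
\text{$S$ is a directed union of DG left ideals that are free of finite rank over $S_+$.}
\end{equation}

\begin{proposition}\label{formula}
There is an isomorphism $H_n(R(X))\approx H_{n-1}(S/S^2)$ under which $\pi$ corresponds to the projection $S/S^2\to S/F^2S=W$.
\end{proposition}

\begin{proof}
By Lemmas \ref{gauge} and \ref{minimal}, we may replace $R(X)$ by $\Br S$. For a left DG $S_+$-module $N$, consider the twisted tensor product $\Br_+S\otimes_\tau N$ and its natural projection
\begin{equation}\label{proj}
\Br_+S\otimes_\tau N\to k\otimes_{S_+}N .
\end{equation}
Suppose first that $N=S_+\otimes M$ as a graded module, with $M$ finite dimensional. The left side is the sum of $\Br_+S\otimes M$ and the subcomplex $\Br_+S\otimes S\otimes M$. Let $\delta$ be the component of the differential from the first summand to the second. It has two terms. One moves the last letter of a word into $S$, and the other applies the component $M\to S\otimes M$ of the differential of $N$. Under (\ref{append}), and up to an overall sign,
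\[
\delta(y)=y\cdot(1-a)-(\text{constant term of }y)
\]
for a map $a:M\to sS\otimes M$ of degree zero, where $y\cdot a$ applies $a$ to the factor $M$ and appends the resulting letter. The operator $1-a$ on $\Br_+S\otimes M$ has inverse $\sum_ra^r$, because recognizable series are closed under concatenation. Hence $\delta$ is onto, and taking constant terms maps $\ker\delta$ isomorphically to $M$. Thus (\ref{proj}) is a quasi-isomorphism.

Both sides of (\ref{proj}) commute with directed unions, so by (\ref{union}) it is a quasi-isomorphism for $N=S$, where its target is $S/S^2$. Finally, the case $N=S_+$ shows that $\delta$ is an isomorphism of complexes $\Br S\to\Br_+S\otimes_\tau S$ of degree $-1$. Its composite with (\ref{proj}) is $\pm\tau$ modulo $S^2$.
\end{proof}

\subsection{Tame homology}

\begin{definition}
A graded vector space is \underline{tame} if it satisfies one of the following conditions:
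\begin{enumerate}
\item[(i)] it is finite dimensional;
\item[(ii)] it is concentrated in degrees $\leq0$, or in degrees $\geq2$;
\item[(iii)] it has finite type and is concentrated in degrees $\leq1$, or in degrees $\geq1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{tame}
If $H$ is tame, then $\pi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
In case (ii), a homogeneous element of $S$ is a finite sum of words. In cases (i) and (iii), it involves only finitely many letters from a basis of $W$. Collecting words by their last letter shows that $F^2S=S^2$. Apply Proposition \ref{formula}.
\end{proof}

\subsection{Connected homology}

A \emph{connected Hopf algebra} is a graded bialgebra $H$ with unit $e$ and counit such that $H_0=ke$ and $H_n=0$ for $n<0$. Such an $H$ is usually not tame, and here we shall need its product as well as its coproduct.

Let $t_1,\dots,t_r$ be a basis of $H_1$, which we assume to be finite dimensional. Each $t_i$ is primitive, so $M_i=ke\oplus kt_i$ is a right comodule. Let $M=M_1\otimes\cdots\otimes M_r$, with $M=k$ if $r=0$. For a comodule $N$, write $E^{s,q}(N)$ for the part of $\Ext^s_H(k,N)$ in internal degree $s+q$. The next lemma is a vanishing theorem in the style of Adams \cite{Adams}, and $M$ plays the role of the Koszul complexes in \cite{DGI}.

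\begin{lemma}\label{vanish}
For each $q$, we have $E^{s,q}(M)=0$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
The ring $E(k)$ is graded commutative, and the $t_i$ define commuting classes in $E^{1,0}(k)$. The connecting map for $0\to k\to M_i\to sk\to0$ is multiplication by $t_i$, so $t_i^2$ kills $E(M_i)$. Since $M$ has a finite filtration whose quotients are shifts of $M_i$, the class $t_i$ acts nilpotently on $E(M)$. Hence so does the ideal $I=(t_1,\dots,t_r)$.

We use induction on $q$. The reduced cobar complex shows that the groups vanish for $q<0$. The comodule $H\otimes M$ is injective, being a finite extension of shifts of $H$. So for $s\geq2$,
\[
E^{s,q}(M)\approx E^{s-1,q+1}((H/ke)\otimes M).
\]
The image of $E^{s-1,q+1}(H_1\otimes M)$ in this group is $\sum_i t_iE^{s-1,q}(M)$. The quotient $(H/H_{\leq1})\otimes M$ is filtered with quotients $H_j\otimes M$, $j\geq2$, where $H_j$ has the trivial coaction. These contribute the groups $H_j\otimes E^{s-1,q+1-j}(M)$, which all vanish for large $s$ by induction. Thus $E^{s,q}(M)=\sum_it_iE^{s-1,q}(M)$ for all large $s$, and nilpotence of $I$ completes the proof.
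\end{proof}

\begin{proposition}\label{connected}
If $H$ is a connected Hopf algebra with $\dim H_1<\infty$, then $\pi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Write $W=kx\oplus\bar W$, where $x=s^{-1}e$ and $\bar W=s^{-1}H_{>0}$ is non-negatively graded. Let $\bar S\subset S$ consist of the series in $\bar W$. We must show that $S/S^2\to W$ is a quasi-isomorphism.

\emph{Step 1: Normalization.} Write $d=d_2+d_3+\cdots$ with $d_n:W\to W^{\otimes n}$. We may assume that $d_nW\subset\bar W^{\otimes n}$ for all $n\geq3$. Indeed, suppose this holds below $n$. Then $d^2=0$ shows that $[d_2,d_n]$ takes values in $\bar S$. The spaces $\Hom(W,W^{\otimes n})$ with differential $[d_2,-]$ form the Hochschild complex of the coalgebra $H$, and the cochains with values in $\bar S$ form its normalized subcomplex. The quotient is acyclic, so $d_n$ is normalized up to a coboundary $[d_2,\theta]$ with $\theta:W\to W^{\otimes(n-1)}$. Conjugation by the automorphism $w\mapsto w\pm\theta(w)$ removes this coboundary and leaves the lower terms unchanged. These automorphisms have a convergent composite.

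For degree reasons $d_nx=0$ when $n\geq3$, so $dx=-x^2$. Therefore $d'=d+[x,-]$ is a differential with
\[
d'x=x^2,\qquad d'\bar W\subset F^2\bar S,\qquad d'\equiv d\pmod{S^2}.
\]
From now on $\bar S$ carries the differential $d'$.

\emph{Step 2: Removing $x$.} Let $S^x$ consist of the series all of whose words contain $x$. Then $S=\bar S\oplus S^x$ as $d'$-complexes, and $S^2=\bar S^2\oplus(S^2\cap S^x)$. Write a word containing $x$ as $ax^lb$, where $x^l$ is its first maximal block of $x$'s. Set $h(ax^lb)=(-1)^{|a|}ax^{l-1}b$ if $l$ is even, and $0$ if $l$ is odd; set $h=0$ on $\bar S$. Then $h$ is a contracting homotopy of $S^x$.

We claim that $h(S^2)\subset S^2+kx$. Let $y,z\in S$ be homogeneous, and split $y$ into three parts according to the form of its words. If $y\in\bar S$, then $h(yz)=\pm yh(z)$. If the first block of $x$'s in each word of $y$ is followed by another letter, then $h(yz)=h(y)z$. If the words of $y$ have the form $ax^l$, split $y$ further by the parity of $l$, and split $z$ by the parity of its number of initial $x$'s. Then $h(yz)=0$ if the parities differ, and $h(yz)=h(y)z$ if both are even. If both are odd, then $h(yz)=\pm yz'$, where $z=xz'$ and $z'\in S_+$; this lies in $S^2+kx$ because $y\in S_+x$. The claim follows.

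Thus $S^x/(kx+S^2\cap S^x)$ is contractible. It remains to show that $\bar S/\bar S^2\to\bar W$ is a quasi-isomorphism.

\emph{Step 3: Lifting $M$.} A finite dimensional $H$-comodule $N$ is given by a coalgebra map $\End(N)^*\to H$. Say that $N$ \emph{lifts} to $S$, or to $\Omega X$, if this map is induced by the linear part of a twisting cochain from $\End(N)^*$. By Lemma \ref{gauge}, the same comodules lift to $S$ and to $\Omega X$. They are closed under tensor products, because $R(X)$ is a bialgebra and $\pi$ is multiplicative.

A twisting cochain to $S$ is an element $\alpha\in\End(N)\otimes S$ with $d\alpha+\alpha^2=0$. Equivalently, $\alpha-1\otimes x$ satisfies this equation for $d'$. Since $d'(s^{-1}t_i)=0$ for degree reasons, $M_i$ lifts, with $\alpha-1\otimes x$ having the single entry $\pm s^{-1}t_i$. Hence $M$ lifts. Apply the DGA map $(S,d')\to\bar S$ that kills $x$ to $\alpha-1\otimes x$. We obtain a right DG module
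\[
K=M\otimes\bar S_+
\]
whose differential raises word length. The part that raises length by one is the reduced cobar differential of $M$, so its homology in length $s$ and degree $q$ is $E^{s,q}(M)$.

\emph{Step 4: Completion does not change homology.} For a graded vector space $U$, let $K\hot U=\prod_sM\otimes\bar W^{\otimes s}\otimes U$. We claim that $K\otimes U\to K\hot U$ is a quasi-isomorphism when $U$ is concentrated in one degree. Fix $q$ and let $w$ be large. By Lemma \ref{vanish} and successive approximation, the maps
\[
H_q(F^{w+1}K)\to H_q(F^wK)\quad\text{and}\quad H_q(F^{w+1}K\hot U)\to H_q(F^wK\hot U)
\]
are zero. The quotient $Z=(K\hot U)/(K\otimes U)$ equals $(F^wK\hot U)/(F^wK\otimes U)$ for every $w$. In the long exact sequences, the first vanishing shows that every class in $H(Z)$ comes from $F^{w+1}K\hot U$ for large $w$. The second shows that the class is zero.

\emph{Step 5: Conclusion.} Choose a semifree resolution $G=\bar S_+\otimes U\to\bar S$ of left modules, with $U$ non-negatively graded. By (\ref{union}), applied to $\bar S$, the module $\bar S$ is a directed union of semifree modules. So $U=k\otimes_{\bar S_+}G\to\bar S/\bar S^2$ is a quasi-isomorphism. It suffices to prove that the cone $C$ of $U\to\bar W$ is acyclic.

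The resolution extends by continuity to a DG module map
\[
\widehat G=\bar S_+\hot U\to\bar S=\bar S_+\hot\bar W .
\]
Tensor with $K$ over $\bar S_+$. The map $K\otimes G\to K\otimes\bar S$ is a quasi-isomorphism because $K$ is semifree. The map $K\otimes G\to K\otimes\widehat G$ is one by Step 4 and the filtration by degree in $U$, which is finite in each total degree. Hence the cone of $K\otimes\widehat G\to K\otimes\bar S$ is acyclic. This cone is $K\hot C$ with a twisted differential. It is complete, and its associated graded pieces are the complexes $M\otimes\bar W^{\otimes s}\otimes C$ with the differential of $C$.

Suppose that the lowest non-zero homology of $C$ is in degree $n$. Then $F^1(K\hot C)$ has no homology in degree $n-1$, so $H_n(K\hot C)$ surjects onto $H_n(M\otimes C)=H_n(C)\neq0$. This is a contradiction.
\end{proof}

\section{$A_\infty$-bialgebras and DG bialgebras}

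Call a graded bialgebra \emph{admissible} if it is a connected Hopf algebra with $\dim H_1<\infty$, or if it is tame. For an $A_\infty$-bialgebra $A$, define the DG bialgebra
\[
\mathcal R(A)=R\big((A^{\otimes\bullet})^\natural\big).
\]
We can now prove the main theorem.

\begin{theorem}\label{main}
Over any field, $\mathcal R$ is a functor from $A_\infty$-bialgebras to DG bialgebras that preserves quasi-isomorphisms. If $H(A)$ is admissible, then:
\begin{enumerate}
\item[(i)] There are quasi-isomorphisms of $A_\infty$-bialgebras $A\leftarrow V\to\mathcal R(A)$.
\item[(ii)] Any two DG bialgebras that are quasi-isomorphic to $A$ as $A_\infty$-bialgebras are joined by a chain of quasi-isomorphisms of DG bialgebras.
\end{enumerate}
Consequently, transfer to homology is a bijection from the quasi-isomorphism classes of DG bialgebras with admissible homology to the quasi-isomorphism classes of minimal $A_\infty$-bialgebras whose underlying bialgebra is admissible.
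\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{base} and \ref{R}. The lax $\B$-algebra $X=(A^{\otimes\bullet})^\natural$ is Segal, and $H(X_1)\approx H(A)$ as bialgebras. By Proposition \ref{tame} or \ref{connected}, $\pi:R(X)\to X_1$ is a quasi-isomorphism. By Propositions \ref{base} and \ref{R}(i), $A^{\otimes\bullet}$ and $\mathcal R(A)^{\otimes\bullet}$ are joined by quasi-isomorphisms of lax $\Q$-algebras. Proposition \ref{span} gives (i).

Let $B$ be a DG bialgebra with admissible homology. Since $\pi j=1$, both maps in
\[
B\overset{j}{\longrightarrow}R(B^{\otimes\bullet})\longleftarrow\mathcal R(B)
\]
are quasi-isomorphisms of DG bialgebras. If $B$ is joined to $A$ by quasi-isomorphisms of $A_\infty$-bialgebras, applying $\mathcal R$ joins $\mathcal R(B)$ to $\mathcal R(A)$ by quasi-isomorphisms of DG bialgebras. This proves (ii). By Remark \ref{morphism}, transfer is well defined on classes. It is surjective by (i) and injective by (ii).
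\end{proof}

\begin{example}
Let $Y$ be a simply connected space with $\dim H_2(Y;k)<\infty$. The homology of its Moore loop space is admissible. Hence the $A_\infty$-bialgebra structure on loop space homology determines the DG bialgebra of singular chains up to quasi-isomorphism.
\end{example}

\begin{remark}
The DG bialgebras in Theorem \ref{main} are not claimed to have strict units or counits, even when their homology does, and they are usually infinite dimensional in each degree. We do not treat ground rings other than fields.
\end{remark}

Finally, we show that neither condition in the definition of admissibility can be relaxed.

\begin{theorem}\label{sharp}
Over any field, there are minimal $A_\infty$-bialgebras of each of the following kinds that are not quasi-isomorphic to any DG bialgebra:
\begin{enumerate}
\item[(i)] For every graded vector space $V$ that is not tame, one whose underlying space is $V\oplus s^dk$ for some $d$.
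\item[(ii)] One whose underlying bialgebra is a connected Hopf algebra, with $\dim H_1=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we use an algebra $\Lambda=\bigoplus_{w\geq1}\Lambda(w)$ generated by $\Lambda(1)=W\oplus km$. Its completion $\widehat\Lambda=\prod_w\Lambda(w)$ has the differential $dW=0$, $dm=\rho$, where $\rho$ is a series in $W$ without linear term. Let $C$ be the ordinary bar construction of $\Lambda$, graded by the weight $w$, with a product specified below. Then
\[
X_n=\prod_wC^{\otimes n}(w),
\]
with the sum of the bar differential and the differential induced by $d$, is a lax $\B$-algebra. We shall check that it is Segal. Proposition \ref{transfer} then gives a minimal $A_\infty$-bialgebra $H=H(X_1)$ with $H^{\otimes\bullet}$ quasi-isomorphic to $X$.

Suppose that $H$ is quasi-isomorphic to a DG bialgebra $B$. By Proposition \ref{base}, $X$ is joined to $B^{\otimes\bullet}$ by quasi-isomorphisms of lax $\B$-algebras. By Proposition \ref{R}, $\pi:R(X)\to X_1$ is then surjective on homology. Each weight component of $\rho$ is a finite sum of products $ab$ of words in $W$, so $X_1$ has a cycle $[m]+\sum\pm[a|b]$. Choose a cycle $c\in R(X)$ with $\pi(c)$ homologous to it. The canonical twisting cochain $C\to\Lambda$ induces a DGA map $\theta:\Omega X\to\widehat\Lambda$. Since $d\tau(c)$ is a finite sum of products, $z=\pm\theta\tau(c)$ is a homogeneous element such that
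\begin{equation}\label{obstruction}
z=m+(\text{terms of weight}\geq2)\qquad\text{and}\qquad dz\in\widehat\Lambda^2 .
\end{equation}
We choose $\rho$ so that (\ref{obstruction}) is impossible.

(i) Let $W=s^{-1}V$, let $\Lambda$ be the reduced tensor algebra, and give the reduced bar construction $C$ the zero product. The associated graded complex of $X_n$ has homology $(s\Lambda(1))^{\otimes n}$, concentrated in weight $n$. So $X$ is Segal and $H=V\oplus k\,sm$.

Fix a homogeneous basis of $W$. There are a finite set $\mathcal A$ of basis letters, distinct letters $u_1,u_2,\dots$ outside $\mathcal A$, and words $p_n$ in $\mathcal A$ with lengths tending to infinity, such that the words $u_np_nu_n$ all have the same degree. Indeed, since $V$ is not tame, $W$ is infinite dimensional and one of two cases occurs. In the first, $W$ has a letter $y$ of degree zero and some $W_i$ is infinite dimensional; take $u_n\in W_i$ and $p_n=y^n$. In the second, $W$ has letters of degrees $a>0$ and $-b<0$. Words in these two letters realize every multiple of $\gcd(a,b)$ with arbitrarily large length, so it suffices to take $u_n$ with degrees congruent modulo $\gcd(a,b)$. Set
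\[
\rho=\sum_nu_np_nu_n .
\]
For $y\in\widehat\Lambda$, let $\Phi(y)$ be the infinite matrix over $k[[t]]$ whose $(n,n')$ entry is the sum, over all words $p$ in $\mathcal A$, of $t^{\operatorname{length}(p)}$ times the coefficient of $u_npu_{n'}$ in $y$. The matrix of a product of two elements of $\widehat\Lambda$ has rank at most one over $k((t))$. So the matrix of an element of $\widehat\Lambda^2$ has finite rank. On the other hand, the only word whose differential contains a word $u_npu_{n'}$ is $m$ itself. Thus $\Phi(dz)=\Phi(\rho)$, which is diagonal with non-zero diagonal entries. This contradicts (\ref{obstruction}).

(ii) Let $W$ have a basis $\{t_{n,l}\}_{1\leq l\leq n}$ in degree zero. Let $\Lambda$ be the augmentation ideal of the polynomial algebra on $W$ tensored with an exterior algebra on $m$, where $|m|=1$. Choose an increasing sequence of integers $e_n\geq2$ that are non-zero in $k$, and set
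\[
\rho=\sum_n\sum_{l=1}^nt_{n,l}^{\,e_n}.
\]
Let $C$ be the unital bar construction with the shuffle product. Its homology for the bar differential is exterior on $sW$ tensored with divided powers on $sm$, so in weight $w$ it vanishes below degree $w$. Hence the $w^{th}$ terms of the weight filtrations of $X_{n+n'}$ and $X_n\otimes X_{n'}$ have no homology below degree $w$. The product $\nu$ is an isomorphism on the quotients by these terms. So $X$ is Segal, and $H$ is a connected Hopf algebra with $H_1=sW$.

In (\ref{obstruction}) we must have $z=m(1+f)$ with $f\in\widehat\Lambda_0$, and so $\rho=\sum_{i=1}^ra_ib_i$ with $a_i,b_i\in\widehat\Lambda_0$. Choose $n>2r$, and set all variables other than $t_{n,1},\dots,t_{n,n}$ equal to zero. Differentiating shows that the proper ideal $(a_1,b_1,\dots,a_r,b_r)$ of $k[[t_{n,1},\dots,t_{n,n}]]$ contains every $t_{n,l}^{\,e_n-1}$. It therefore has height $n>2r$, contrary to Krull's height theorem.
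\end{proof}

\begin{example}
Let $V$ have a basis $v,u_1,u_2,\dots$ with $|v|=0$ and $|u_n|=n+1$. Using the same letters for their desuspensions, take $\rho=\sum_nu_nv^{2n}u_n$. The resulting $A_\infty$-bialgebra is non-negatively graded and has dimension at most two in each degree, yet it is not quasi-isomorphic to any DG bialgebra.
\end{example}

\end{document}
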